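\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\nustar}{\nu^*}
\newcommand{\oG}{\overline{G}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Almost perfect triangle packings in co-triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every $n$-vertex graph whose complement is triangle-free has a family of edge-disjoint triangles covering all but $o(n^2)$ of its edges. The same holds for claw-free graphs. We also determine exactly, for large $n$, how many edge-disjoint monochromatic triangles are guaranteed in a $2$-colouring and in a $3$-colouring of $K_n$; for three colours the answer is $n^2/32-O(n)$. This strengthens theorems of Tyomkyn and of Gruslys and Letzter, and answers a question of the latter authors. No computer search is used.
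\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Goodman~\cite{Gd}, the number of monochromatic triangles in a red-blue colouring of $K_n$ is asymptotically smallest when the red edges form two disjoint cliques of order $n/2$. Erd\H{o}s~\cite{Erd,EFGJL} conjectured that this colouring remains extremal when the triangles are required to be edge-disjoint.

A family of edge-disjoint triangles is called a \emph{triangle packing}. As in~\cite{Ty}, its \emph{size} is the number of edges it covers. We write $\nu(G)$ for the largest size of a triangle packing in $G$. For an edge-colouring $\chi$, we write $\nu(\chi)$ for the sum of $\nu$ over the colour classes. Let $f_c(n)$ be the minimum of $\nu(\chi)$ over all $c$-colourings of $K_n$. Let $g(n)$ be the minimum of $\nu(G)$ over all $n$-vertex graphs that are \emph{co-triangle-free}, that is, whose complement $\oG$ has no triangle. Then $f_2(n)\le g(n)\le n^2/4$, and the conjecture says that both functions are $n^2/4-o(n^2)$.

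The first lower bounds on $f_2(n)$ are due to Erd\H{o}s, Faudree, Gould, Jacobson and Lehel~\cite{EFGJL} and to Keevash and Sudakov~\cite{KS}. The co-triangle-free case was proposed by Alon and Linial (see~\cite{KS}) and studied by Yuster~\cite{Yu}. Tyomkyn~\cite{Ty} settled it, proving that $g(n)=n^2/4-o(n^2)$. Gruslys and Letzter~\cite{GL} then proved that $f_2(n)=n^2/4-o(n^2)$, and solved the fractional problem exactly for $n\ge26$. Both papers also contain stability theorems, and both depend on computer searches.

A co-triangle-free graph can have far more than $n^2/4$ edges, and Yuster~\cite{Yu} asked for the best bound in terms of both $n$ and $e(G)$. Our first result shows that essentially every edge can be used.

\begin{theorem}\label{thm:main}
Every $n$-vertex graph $G$ satisfies
$$\nu(G)+\nu(\oG)\ge e(G)-o(n^2).$$
In particular, every co-triangle-free graph has a triangle packing that covers all but $o(n^2)$ of its edges.
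\end{theorem}

This is tight for the disjoint union of any two cliques. Since $G$ or $\oG$ has at least $\frac12\binom n2$ edges, it contains the asymptotic results of~\cite{Ty} and~\cite{GL}. The second statement extends to a much wider class of graphs, which need not be dense.

\begin{theorem}\label{thm:claw}
For every $\eps>0$ there is $C$ such that, for all $k\ge2$, every $n$-vertex graph $G$ with no induced $K_{1,k+1}$ satisfies
$$\nu(G)\ge(1-\eps)\frac{3}{k+1}\,e(G)-Cn.$$
For each $k$ the constant $3/(k+1)$ is best possible, even among graphs of independence number $k$.
\end{theorem}

Thus claw-free graphs of large average degree have almost perfect triangle packings.

Next, we remove the error terms from the theorems of~\cite{Ty} and~\cite{GL}. This answers Question~8.1 of~\cite{GL} for large $n$.

\begin{theorem}\label{thm:two}
For all sufficiently large $n$,
$$f_2(n)=g(n)=\min_{a+b=n}\big(\nu(K_a)+\nu(K_b)\big).$$
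\end{theorem}

The minimum is explicit, since $\nu(K_m)=3\lfloor\frac m3\lfloor\frac{m-1}2\rfloor\rfloor$ unless $m\equiv5\pmod 6$, when it is smaller by $3$ (see~\cite{Sp}). It equals $n^2/4-n+O(1)$ for even $n$, and $n^2/4-3n/4+O(1)$ for odd $n$.

Both~\cite{Ty} and~\cite{GL} raise the problem for more colours. We solve it for three. Let $t_r(n)$ be the number of edges of the $r$-partite Tur\'an graph on $n$ vertices.

\begin{theorem}\label{thm:three}
For all sufficiently large $n$,
$$f_3(n)=3\left(\binom n2-t_{16}(n)\right)=\frac{3n^2}{32}-O(n).$$
\end{theorem}

The proofs work with the dual of the fractional packing problem. We round an optimal fractional cover so that it has only three kinds of edges (Lemma~\ref{lem:split}). The central step is Lemma~\ref{lem:key}, which turns an inequality valid inside every neighbourhood into a bound on the number of edges. Iterating it gives a weighted form of the Greenwood--Gleason recursion~\cite{GG} for Ramsey numbers.

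Several ingredients have predecessors. The passage to fractional packings follows~\cite{KS}. Sorting edges by their weight in a fractional cover is familiar from work on Tuza's conjecture~\cite{Kr,Yu2}. Lemma~\ref{lem:key} is proved by the optimisation method of Motzkin and Straus~\cite{MS}, and Balogh and Wigal~\cite{BW} have applied the closely related Zykov symmetrisation to fractional packings.

Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:main} and~\ref{thm:claw} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:two} in Section~\ref{sec:two}, and Theorem~\ref{thm:three} in Section~\ref{sec:three}. In Section~\ref{sec:discuss} we give two further applications and state what remains open.

\section{Preliminaries}\label{sec:prelim}

A \emph{fractional triangle packing} gives non-negative weights to the triangles of $G$, so that the triangles through any edge have total weight at most $1$. Its \emph{size} is three times the sum of the weights, and $\nustar(G)$ is the largest possible size. For a colouring $\chi$, we define $\nustar(\chi)$ by summing over the colour classes. Two results let us return to integer packings.

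\begin{prop}[Haxell and R\"odl~\cite{HR}]\label{prop:HR}
Every $n$-vertex graph $G$ satisfies $\nu(G)\ge\nustar(G)-o(n^2)$.
\end{prop}

\begin{prop}[Kahn~\cite{Ka}]\label{prop:Kahn}
For every $\eps>0$ there is $p\in(0,1)$ with the following property. If $G$ has a fractional triangle packing of size $s$ with all weights at most $p$, then $\nu(G)\ge(1-\eps)s$.
\end{prop}

The latter is Kahn's theorem on fractional matchings with small pair loads, applied to the $3$-uniform hypergraph of triangles on $E(G)$. In that hypergraph any two vertices lie in at most one hyperedge.

A \emph{cover} of $G$ is a function $w\colon E(G)\to[0,\infty)$ under which every triangle has total weight at least $3$. By linear programming duality, $\nustar(G)$ is the least total weight of a cover.

\begin{lemma}\label{lem:split}
The edges of any graph $G$ can be partitioned into sets $L$, $M$ and $H$ of \emph{light}, \emph{medium} and \emph{heavy} edges, so that
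\begin{enumerate}
\item[(i)] if two edges of a triangle are light, then the third is heavy;
\item[(ii)] $|M|+3|H|\le\nustar(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an optimal cover $w$, and choose $t\in(0,1)$ uniformly at random. Call $e$ light if $w(e)\le t$, heavy if $w(e)\ge3-2t$, and medium otherwise. Then (i) holds. The expected contribution of $e$ to $|M|+3|H|$ is
$$\mathbb P\big(t<w(e)\big)+2\,\mathbb P\Big(t\ge\frac{3-w(e)}2\Big)=\min\{w(e),3\}.$$
Hence (ii) holds for some $t$.
\end{proof}

Given a colouring $\chi$ of $K_n$, we fix such a partition $L_i,M_i,H_i$ of each colour class $i$, and write $L,M,H$ for the unions over all colours. Each $L_i$ is triangle-free, and
\begin{equation}\label{eq:budget}
|M|+3|H|\le\nustar(\chi).
\end{equation}

The vectors $x$ and $y$ below are indexed by vertices and have non-negative entries. We put $\|x\|=\sum_vx_v$, and $B(x)=x^{T}Bx$ for a symmetric matrix $B$. Graphs and edge sets are identified with their adjacency matrices, and $\hH:=I+H$. So for the all-ones vector $\mathbf 1$ we have $M(\mathbf 1)=2|M|$ and $\hH(\mathbf 1)=n+2|H|$.

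\begin{prop}[Motzkin and Straus~\cite{MS}]\label{prop:MS}
If the graph $F$ has independence number at most $k$, then $\|x\|^2\le k\,(I+F)(x)$ for all $x$.
\end{prop}

For the exact results we need three more theorems.

\begin{prop}[Erd\H{o}s and Simonovits, see~\cite{Si}]\label{prop:ES}
For fixed $r$, a $K_{r+1}$-free graph with $n$ vertices and $t_r(n)-o(n^2)$ edges differs from an $r$-partite Tur\'an graph in $o(n^2)$ edges.
\end{prop}

\begin{prop}[H\"aggkvist and Janssen~\cite{HJ}]\label{prop:HJ}
If each edge of $K_m$ has a list of at least $m$ colours, then $K_m$ has a proper edge-colouring from these lists.
\end{prop}

\begin{prop}[Barber, K\"uhn, Lo and Osthus~\cite{BKLO}]\label{prop:BKLO}
Let $m$ be large, and let $F$ be an $m$-vertex graph with $\delta(F)\ge0.98m$, all degrees even, and $3\mid e(F)$. Then $\nu(F)=e(F)$.
\end{prop}

\begin{lemma}\label{lem:parity}
Let $F$ be an $m$-vertex graph with $\delta(F)\ge0.99m$ and $\binom m2-o(m^2)$ edges, having $s$ vertices of odd degree. Then $\nu(F)\ge e(F)-s/2-o(m)$.
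\end{lemma}

\begin{proof}
Delete a maximal matching among the vertices of odd degree. The unmatched ones form an independent set, so there are $o(m)$ of them. Pair them up, join the pairs greedily by vertex-disjoint paths of length two, and delete these paths. Now all degrees are even. If necessary, delete a $4$-cycle or a $5$-cycle to make the number of edges divisible by $3$. Each vertex has lost at most five edges, so Proposition~\ref{prop:BKLO} applies.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:claw}}\label{sec:main}

Both theorems come from the following fractional bounds, which hold for all $n$.

\begin{prop}\label{prop:frac}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item[(a)] $\nustar(G)+\nustar(\oG)\ge e(G)-n$.
\item[(b)] If $k\ge2$ and $G$ has no induced $K_{1,k+1}$, then $\nustar(G)\ge\frac3{k+1}\big(e(G)-\frac{kn}2\big)$.
\end{enumerate}
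\end{prop}

Theorem~\ref{thm:main} is immediate from (a) and Proposition~\ref{prop:HR}.

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
We may assume $\eps<1$. Take $p$ from Proposition~\ref{prop:Kahn}, and let $S$ contain each vertex independently with probability $p$. Let $\omega_S$ be an optimal fractional packing of $G[S]$, and put $\omega=p^{-2}\,\mathbb E\,\omega_S$. An edge lies in $S$ with probability $p^2$, and a triangle with probability $p^3$. So $\omega$ is a fractional packing of $G$ with all weights at most $p$. By (b), applied to $G[S]$, its size is at least
$$\frac{3}{(k+1)p^2}\Big(p^2e(G)-\frac{kpn}{2}\Big)\ge\frac3{k+1}e(G)-\frac{3n}{2p}.$$
Hence $C=3/(2p)$ works.

For tightness, replace each vertex of $K_{k,k}$ by a clique of order $m$, and each edge by a complete bipartite graph. The resulting graph $G$ has independence number $k$, and each of its triangles has an edge inside one of the $2k$ cliques. Thus
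$$\nustar(G)\le 6k\binom m2=\frac3{k+1}\Big(e(G)-\frac{kn}2\Big).$$
Letting $m\to\infty$ completes the proof. This example also shows that (b) is exact.
\end{proof}

Proposition~\ref{prop:frac} rests on the next lemma.

\begin{lemma}\label{lem:key}
Let $F$ be a graph, and let $B$ be a symmetric matrix with non-negative entries, indexed by $V(F)$. Suppose that $\|y\|^2\le B(y)$ whenever $y$ is supported on the neighbourhood of a vertex of $F$. Then $F(x)\le B(x)$ for all $x$.
\end{lemma}

We postpone its short proof to the end of the section, and first apply it to a $c$-colouring $\chi$ of $K_n$. Put $a_{-1}=0$ and $a_j=ja_{j-1}+1$, so that $a_0,a_1,a_2,a_3$ are $1,2,5,16$. For a set $J$ of colours, let $M_J=\bigcup_{i\in J}M_i$.

\begin{lemma}\label{lem:colours}
Let $J$ be a set of $j$ colours, and let $S$ be a set of vertices inside which every edge is heavy or has its colour in $J$. Then, for all $x$ supported on $S$,
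\begin{align}
L_i(x)&\le a_{j-1}\hH(x)+a_{j-2}M_{J\setminus\{i\}}(x)\qquad\text{for each }i\in J,\label{eq:light}\\
\|x\|^2&\le a_j\hH(x)+a_{j-1}M_J(x).\label{eq:total}
\end{align}
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$, then all edges in $S$ are heavy, and $\|x\|^2=\hH(x)$.

Let $j\ge1$, $i\in J$ and $v\in S$. By Lemma~\ref{lem:split}(i), every edge of colour $i$ inside $N_{L_i}(v)\cap S$ is heavy. So the induction hypothesis applies to this set and $J\setminus\{i\}$. It gives exactly the assumption of Lemma~\ref{lem:key} for $F=L_i$ and $B=a_{j-1}\hH+a_{j-2}M_{J\setminus\{i\}}$, both restricted to $S$. This proves~\eqref{eq:light}. Summing over $i$, we get
$$\|x\|^2=\hH(x)+M_J(x)+\sum_{i\in J}L_i(x)\le(1+ja_{j-1})\hH(x)+\big(1+(j-1)a_{j-2}\big)M_J(x),$$
which is~\eqref{eq:total}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frac}]
(a) Give $G$ colour $1$ and $\oG$ colour $2$. With $J=\{1,2\}$ and $x=\mathbf 1$, inequality~\eqref{eq:light} reads $|L_1|\le n+2|H|+|M_2|$. By~\eqref{eq:budget},
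$$e(G)=|L_1|+|M_1|+|H_1|\le n+|M|+3|H|\le n+\nustar(G)+\nustar(\oG).$$

(b) Apply Lemma~\ref{lem:split} to $G$. Each set $N_L(v)$ induces a subgraph of $G$ with independence number at most $k$, all of whose edges are heavy. By Proposition~\ref{prop:MS}, we can use Lemma~\ref{lem:key} with $F=L$ and $B=k\hH$. For $x=\mathbf 1$ it gives $|L|\le kn/2+k|H|$. Since $k+1\ge3$,
$$e(G)\le\frac{kn}2+|M|+(k+1)|H|\le\frac{kn}2+\frac{k+1}3\,\nustar(G).$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Choose $x$ with $\|x\|=1$ to maximise $\theta:=F(x)-B(x)$, and suppose that $\theta>0$. By the Lagrange condition, $Fx-Bx$ is constant on the support of $x$. Therefore
$$(Bx)_u=(Fx)_u-\theta\qquad\text{whenever }x_u>0.$$
Among the vertices of the support, let $v$ maximise $\Delta:=(Fx)_v$. As $(Bx)_v\ge0$, we have $\Delta\ge\theta>0$. Let $y$ agree with $x$ on $N_F(v)$ and vanish elsewhere, so that $\|y\|=\Delta$. Then
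$$\Delta^2\le B(y)\le y^TBx=\sum_uy_u\big((Fx)_u-\theta\big)\le\Delta(\Delta-\theta),$$
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

In this section and the next, asymptotic notation refers to a sequence of colourings with $n\to\infty$, and all estimates for individual vertices are uniform. We set $\gamma=1/1000$.

We need a stability statement. A result of this kind was proved in~\cite{GL} with the help of a computer; here it follows from Lemma~\ref{lem:colours}.

\begin{lemma}\label{lem:stabtwo}
If a $2$-colouring $\chi$ of $K_n$ has $\nu(\chi)\le n^2/4$, then one colour class differs from a balanced complete bipartite graph in $o(n^2)$ edges.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:HR}, $\nustar(\chi)\le n^2/4+o(n^2)$. By~\eqref{eq:total} and~\eqref{eq:budget},
$$n^2\le5n+10|H|+4|M|\le5n+4\nustar(\chi)-2|H|,$$
so $|H|=o(n^2)$. Also, $|L_1|+|L_2|\ge\binom n2-\nustar(\chi)\ge n^2/4-o(n^2)$.

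For any vertices $u$ and $u'$, all edges inside $N_{L_1}(u)\cap N_{L_2}(u')$ are heavy, so this set has size $o(n)$. Write $d_i(v)$ for the degree of $v$ in $L_i$. Summing over $u$ and $u'$ gives $\sum_vd_1(v)d_2(v)=o(n^3)$. By Cauchy--Schwarz, $\sum_v\min\{d_1(v),d_2(v)\}=o(n^2)$.

Let $W_1$ be the set of vertices with $d_1(v)\ge d_2(v)$, and let $W_2$ be its complement. All but $o(n^2)$ edges of $L_i$ lie inside $W_i$, so Mantel's theorem gives $|L_i|\le|W_i|^2/4+o(n^2)$. It follows that one of the two sets, say $W_1$, has size $o(n)$, and that $|L_2|\ge n^2/4-o(n^2)$.

By Proposition~\ref{prop:ES}, $L_2$ differs from a balanced complete bipartite graph in $o(n^2)$ edges. All but $o(n^2)$ of the pairs inside its parts have a common neighbour in $L_2$, and such a pair is heavy if it has colour $2$. So only $o(n^2)$ edges of colour $2$ lie inside the parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
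Unions of two disjoint cliques show that $g(n)$ is at most the stated minimum, and $f_2(n)\le g(n)$. Suppose that, for infinitely many $n$, some colouring $\chi$ has $\nu(\chi)$ below this minimum. Then Lemma~\ref{lem:stabtwo} applies; call the almost bipartite colour blue, and the other red.

Given a partition $V_1\cup V_2$ of the vertices, call an edge \emph{right} if it is red and inside a part, or blue and between the parts. Call it \emph{wrong} otherwise. Choose the partition with the fewest wrong edges. There are $o(n^2)$ of them, and hence $|V_i|=n/2+o(n)$. We shall show that
\begin{equation}\label{eq:goal}
\nu(\chi)\ge\nu(K_{|V_1|})+\nu(K_{|V_2|}),
\end{equation}
which is a contradiction.

Let $\beta(v)$ and $\rho(v)$ be the numbers of wrong blue and wrong red edges at $v$. Moving $v$ to the other part exchanges its right and wrong edges, so $\beta(v)+\rho(v)\le n/2$. Therefore $v$ has at least $\beta(v)-o(n)$ blue neighbours in each part. Put
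$$T=\{v:\beta(v)+\rho(v)>\gamma n\},\qquad U_i=V_i\setminus T,\qquad U=U_1\cup U_2.$$
Then $|T|=o(n)$. We build a packing in three steps. The idea of covering the wrong blue edges by triangles that meet both parts is also used in~\cite{GL}.

\textbf{Step 1: the vertices of $T$.} For each $v\in T$ in turn, take a maximal matching of unused right edges $uu'$ in $U$ for which $vuu'$ is monochromatic, and add these triangles to the packing. In this step each vertex of $U$ loses at most $|T|$ edges within $U$. So at all times only $o(n^2)$ edges in $U$ are wrong or used.

By maximality, the unmatched red neighbours of $v$ in $U_i$ span only wrong or used edges, so there are $o(n)$ of them. Likewise, all edges between the unmatched blue neighbours in $U_1$ and those in $U_2$ are wrong or used, so one of these two sets has size $o(n)$. Thus we cover all but $o(n)$ of the red edges from $v$ to $U$, and we obtain at least $\beta(v)-o(n)$ blue triangles at $v$.

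\textbf{Step 2: the blue edges inside $U_1$ and $U_2$.} Let $q=o(n^2)$ be their number. One at a time, extend each such edge $uu'\subseteq U_i$ to a blue triangle with unused edges and with apex in $U_{3-i}$. We only choose apexes that have so far been chosen fewer than $\gamma n$ times, which excludes $o(n)$ vertices. Among the edges from $u$ to $U_{3-i}$, at most $\gamma n$ are red, at most $|T|$ were used in Step~1, and at most $3\gamma n+2$ have been used in Step~2. The same holds for $u'$. So at most $8\gamma n+o(n)$ vertices are unsuitable, and an apex always exists.

\textbf{Step 3: the red edges.} Suppose first that $T=\emptyset$. Take maximum packings of the complete graphs on $V_1$ and $V_2$, and discard the at most $q$ triangles that contain a blue edge. Adding the $q$ triangles of Step~2 proves~\eqref{eq:goal}.

Now let $T\ne\emptyset$, and put $\sigma=\sum_{v\in T}(\beta(v)+\rho(v))>\gamma n|T|$. Let $F_i$ be the graph of unused red edges in $U_i$, and let $s$ be the total number of vertices of odd degree in $F_1$ and $F_2$. Pack both graphs using Lemma~\ref{lem:parity}. Altogether we have now covered
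\begin{itemize}
\item at least $\binom{|U_1|}2+\binom{|U_2|}2-q-s/2-o(n)$ red edges inside $U_1$ and $U_2$;
\item $3q$ blue edges in Step~2;
\item for each $v\in T\cap V_i$, at least $|V_i|-\beta(v)+\rho(v)-o(n)$ red edges at $v$, and at least $3\beta(v)-o(n)$ blue edges in triangles at $v$.
\end{itemize}
Since $\binom{|V_i|}2\le\binom{|U_i|}2+|T\cap V_i||V_i|$, this gives
\begin{equation}\label{eq:count}
\nu(\chi)\ge\binom{|V_1|}2+\binom{|V_2|}2+2q+\sigma-\frac s2-o(n|T|).
\end{equation}

It remains to bound $s$. Call $u\in U_i$ \emph{typical} if it has no blue edge inside $U_i$, and the vertices $v\in T$ for which $uv$ lies in a red triangle of Step~1 are exactly those of $T\cap V_i$. At most $2q+\sigma+o(n|T|)$ vertices of $U$ are not typical. A typical vertex has degree $|U_i|-1-|T\cap V_i|$ in $F_i$, which is odd only if $|V_i|$ is even. So, if $s_0$ is the total size of the even parts among $V_1$ and $V_2$, then $s\le s_0+2q+\sigma+o(n|T|)$. Substituting in~\eqref{eq:count},
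$$\nu(\chi)\ge\binom{|V_1|}2+\binom{|V_2|}2-\frac{s_0}2+q+\frac\sigma2-o(n|T|)\ge\binom{|V_1|}2+\binom{|V_2|}2-\frac{s_0}2.$$
A packing of a clique of even order misses an edge at every vertex, so~\eqref{eq:goal} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Call a $3$-colouring of a complete graph \emph{good} if it has no monochromatic triangle. Greenwood and Gleason~\cite{GG} showed that $K_{16}$ has a good colouring and $K_{17}$ has none. In a good colouring of $K_{16}$ every vertex has at most five edges of each colour, because $R(3,3)=6$, and hence exactly five. Consequently, good colourings of $K_{16}$ are \emph{rigid}: the colours at any one vertex are determined by the colouring of the other $15$ vertices.

A \emph{transversal} of a family of disjoint sets consists of one vertex from each.

\begin{lemma}\label{lem:stabthree}
Let $\chi$ be a $3$-colouring of $K_n$ with $\nu(\chi)\le3n^2/32$. Then there are a good colouring $\phi$ of $K_{16}$ and a partition $V_1,\dots,V_{16}$ with $|V_i|=n/16+o(n)$, such that all but $o(n^2)$ edges between $V_i$ and $V_j$ have colour $\phi(ij)$, for all $i\ne j$.
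\end{lemma}

\begin{proof}
By~\eqref{eq:total} and~\eqref{eq:budget},
$$3n^2\le48n+96|H|+30|M|\le48n+32\nustar(\chi)-2|M|.$$
Together with Proposition~\ref{prop:HR} and~\eqref{eq:budget}, this gives $|M|=o(n^2)$ and $|H|\le n^2/32+o(n^2)$. Thus $|L|\ge t_{16}(n)-o(n^2)$. Every clique of $L$ carries a good colouring, so $L$ is $K_{17}$-free. By Proposition~\ref{prop:ES}, there is a balanced partition $V_1,\dots,V_{16}$ in which all but $o(n^2)$ edges between the parts are light.

Take a random transversal $W=\{w_1,\dots,w_{16}\}$. For $i<j$, $u\in V_i$ and $u'\in V_j$, call $uu'$ \emph{bad} unless the three transversals
$$W,\qquad W-w_i+u,\qquad W-w_i-w_j+u+u'$$
are all cliques of $L$. The expected number of bad pairs is $o(n^2)$. Fix $W$ with $o(n^2)$ bad pairs, and let $\phi(ij)=\chi(w_iw_j)$. Then $W$ is a clique of $L$, so $\phi$ is good. If $uu'$ is not bad, two applications of rigidity give $\chi(uu')=\chi(uw_j)=\phi(ij)$.
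\end{proof}

Fix a good colouring $\phi$ on $[16]$. We regard a vector $\tau\in[3]^{16}$ as the colours of the edges from a new vertex to $[16]$. Let $\Lambda(\tau)$ be the graph of the pairs $ij$ with $\tau_i=\tau_j=\phi(ij)$. Say that $\tau$ \emph{copies} $i$ if $\tau_j=\phi(ij)$ for all $j\ne i$.

\begin{lemma}\label{lem:link}
The graph $\Lambda(\tau)$ has an edge, and it has two disjoint edges unless $\tau$ copies some vertex. Moreover, if $\tau$ copies $i$, and $\tau'$ differs from $\tau$ in exactly one coordinate $j\ne i$, then $\tau'$ copies no vertex.
\end{lemma}

\begin{proof}
There is an edge, because $K_{17}$ has no good colouring. A triangle of $\Lambda(\tau)$ would be monochromatic under $\phi$. So if $\Lambda(\tau)$ has no two disjoint edges, then its edges form a star, with centre $i$ say. Replacing $i$ by the new vertex gives a good colouring of $K_{16}$, and by rigidity $\tau$ copies $i$.

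For the last statement, clearly $\tau'$ does not copy $i$. Let $i'\ne i$. There are four vertices $\ell\ne i'$ with $\phi(i\ell)=\phi(ii')$, and each has $\phi(i'\ell)\ne\phi(i\ell)$. Hence a vector that copies $i'$ differs from $\tau$ in at least four coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For the upper bound, blow up a good colouring of $K_{16}$ into $16$ parts of nearly equal size, and colour the $\binom n2-t_{16}(n)$ edges inside the parts arbitrarily. Every monochromatic triangle contains one of these edges.

Suppose that the lower bound fails for infinitely many $n$, and apply Lemma~\ref{lem:stabthree} to the counterexamples $\chi$. Put $m=n/16$. Call a vertex $v$ \emph{$i$-typical} if, for each $j\ne i$, all but at most $\gamma|V_j|$ vertices of $V_j$ are joined to $v$ in colour $\phi(ij)$. All but $o(n)$ vertices of $V_i$ are $i$-typical; put them in a set $U_i$. Put every other vertex that is $i$-typical for some $i$ in one corresponding set $U_i$, and let $T$ be the set of remaining vertices. Then $|T|=o(n)$ and $|U_i\triangle V_i|=o(n)$.

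Call an edge between $U_i$ and $U_j$ \emph{right} if its colour is $\phi(ij)$. All but $o(n^2)$ edges between distinct sets $U_i$ are right, and each $u\in U_i$ has at least $(1-\gamma-o(1))m$ right edges to each other set $U_j$.

\textbf{Step 1: the vertices of $T$.} Let $v\in T$, and let $\tau$ be the vector of colours from $v$ to a random transversal of $U_1,\dots,U_{16}$. Its coordinates are independent. We claim that with probability at least $\eta:=3^{-16}\gamma$ it copies no vertex.

Let $\tau^*$ consist of a most likely value of each coordinate. If $\tau^*$ copies no vertex, the claim follows from $\mathbb P(\tau=\tau^*)\ge3^{-16}$. Suppose that $\tau^*$ copies $i$. As $v$ is not $i$-typical, some $j\ne i$ has $\mathbb P(\tau_j\ne\tau^*_j)\ge\gamma/2$. With probability at least $3^{-15}\gamma/2\ge\eta$, the vector $\tau$ differs from $\tau^*$ in coordinate $j$ only. The claim now follows from Lemma~\ref{lem:link}.

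Treat the vertices $v\in T$ in turn. Ordering each $U_i$ at random gives $m-o(n)$ disjoint transversals, each uniformly distributed. Earlier turns have used only $o(n^2)$ edges, so with probability $1-o(1)$ all edges of a given transversal are right and unused. In that case, by Lemma~\ref{lem:link}, it forms a monochromatic triangle with $v$. If $\tau$ copies no vertex, it forms two such triangles that meet only in $v$. Taking expectations, we find at least $(1+\eta-o(1))m$ monochromatic triangles that pairwise meet only in $v$, and we add them to the packing. In this step each vertex outside $T$ loses at most $|T|$ right edges.

\textbf{Step 2: the edges inside the sets $U_i$.} Assign each unused right edge between $U_i$ and $U_j$ to $i$ or to $j$, independently and with equal probability. For an edge $uu'$ inside $U_i$, let its \emph{list} consist of the vertices $z$ such that $uu'z$ is monochromatic and both $uz$ and $u'z$ are assigned to $i$.

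Five indices $j$ satisfy $\phi(ij)=\chi(uu')$. So there are at least $5(1-2\gamma-o(1))m$ candidates for $z$, and each enters the list independently with probability $1/4$. By Chernoff's bound and a union bound, some assignment makes every list have size at least $1.2m$, which exceeds every $|U_i|$.

By Proposition~\ref{prop:HJ}, the complete graph on each $U_i$ has a proper edge-colouring from these lists. If $uu'$ receives $z$, add the triangle $uu'z$ to the packing. These triangles are edge-disjoint: an edge $uz$ assigned to $i$ is only used by triangles with base in $U_i$, and at most one base containing $u$ receives $z$.

Since $|U_1|+|T|=(1+o(1))m$, the number of triangles in the packing is at least
$$\sum_{i=1}^{16}\binom{|U_i|}2+(1+\eta-o(1))m|T|\ge\binom{|U_1|+|T|}2+\sum_{i=2}^{16}\binom{|U_i|}2\ge\binom n2-t_{16}(n),$$
where the last step is convexity. This is a contradiction.
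\end{proof}

\section{Discussion}\label{sec:discuss}

For $c\ge4$ we cannot determine $f_c(n)$ asymptotically. We can, however, locate it within a factor of $3/2$ in terms of a Ramsey number.

\begin{prop}\label{prop:many}
Fix $c$, and let $N$ be the largest order of a complete graph that can be $c$-coloured without a monochromatic triangle. Then
$$\frac{n^2}N-o(n^2)\le f_c(n)\le\frac{3n^2}{2N}.$$
\end{prop}

\begin{proof}
The upper bound comes from a balanced blow-up, as in Theorem~\ref{thm:three}. For the lower bound, let $\chi$ be a $c$-colouring. Let $B$ be the matrix that records optimal covers of the colour classes off the diagonal, and has $3$ on the diagonal. Let $x$ minimise $\theta:=B(x)$ subject to $\|x\|=1$, so that $(Bx)_v=\theta$ on the support of $x$. Choose $v_1,\dots,v_N$ in the support, with repetitions allowed, to minimise $\sum_{i<j}B_{v_iv_j}$.

Take any $v_0$ in the support, and put $d_i=\sum_{0\le j\le N,\,j\ne i}B_{v_iv_j}$. By minimality, $d_0\ge d_i$ for all $i$. The sequence $v_0,\dots,v_N$ contains a repetition or a monochromatic triangle, so some $d_i$ is at least $2$. Thus $d_0\ge2$. Averaging over $v_0$ with weights $x$ gives $N\theta\ge2$. Hence $2\nustar(\chi)+3n=B(\mathbf 1)\ge2n^2/N$, and Proposition~\ref{prop:HR} completes the proof.
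\end{proof}

Tyomkyn's theorem says that two equal cliques asymptotically minimise $\nu$ among graphs of independence number at most $2$. We can say exactly how far this pattern continues.

\begin{prop}\label{prop:alpha}
The minimum of $\nu(G)$ over $n$-vertex graphs of independence number at most $k$ is $n^2/(2k)-o(n^2)$ if and only if $k\le3$.
\end{prop}

\begin{proof}
A union of $k$ nearly equal cliques has at most $n^2/(2k)$ edges. For the lower bound, apply Lemma~\ref{lem:split} to $G$. We claim that, if $x$ is supported on a set $S$ with $\alpha(G[S])\le k$, then
$$\|x\|^2\le\frac{k(k+3)}2\,\hH(x)+k\,M(x).$$
This is trivial for $k=0$. For $k\ge1$, write $\|x\|^2=\hH(x)+M(x)+L(x)+\oG(x)$. As in Proposition~\ref{prop:frac}(b), we have $L(x)\le k\hH(x)$. Every neighbourhood in $\oG[S]$ induces a subgraph of $G$ with independence number at most $k-1$. So induction and Lemma~\ref{lem:key} give $\oG(x)\le\frac{(k-1)(k+2)}2\hH(x)+(k-1)M(x)$, and the claim follows. For $k\le3$ it yields $n^2\le3kn+2k\nustar(G)$, and we apply Proposition~\ref{prop:HR}.

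For $k\ge4$, take a triangle-free graph with $13$ vertices and independence number $4$ (see~\cite{GG}). Replace its vertices by cliques of order $m$, and add $k-4$ disjoint cliques of order $3m$. This graph has $n=(3k+1)m$ vertices and independence number $k$, and its packings have size at most $\frac32(3k+1)m^2=n^2/(2k+2/3)$.
\end{proof}

Almost perfect packings are special to triangles. Replace the vertices of $C_5$, in cyclic order, by cliques of orders $3m,2m,3m,m,m$. This graph is co-triangle-free and has $(31+o(1))m^2$ edges. Give weight $2$ to the edges inside the two largest cliques, weight $4$ to those inside the other three, and weight $0$ to the rest. Every $K_4$ has weight at least $6$, so edge-disjoint copies of $K_4$ cover at most $30m^2$ edges.

\subsection*{Further open problems}

The fractional bounds of Proposition~\ref{prop:frac} have linear error terms, but we have not been able to preserve this for integer packings. By the example in the proof of Theorem~\ref{thm:claw}, the following would be best possible up to the constant.

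\begin{conj}
Every $n$-vertex claw-free graph $G$ satisfies $\nu(G)\ge e(G)-O(n)$.
\end{conj}

Theorem~\ref{thm:three} suggests that the upper bound in Proposition~\ref{prop:many} may be the truth from three colours on.

\begin{ques}
Is $f_c(n)=3n^2/(2N)-o(n^2)$ for every $c\ge3$?
\end{ques}

Finally, Jacobson's conjecture (see~\cite{EFGJL}), that $G$ or $\oG$ contains $n^2/20-o(n^2)$ edge-disjoint triangles, is not settled here. Our inequalities bound a sum over the two colours. To bound the larger term sharply, one must also rule out mixtures of the bipartite and the pentagonal colourings.

\end{document}
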